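# Positive linear programs in parallel, by Hölder's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen-Zhu and Orecchia proved that packing and covering linear programs can be solved to relative error ε in O(log n · log(nm/ε)/ε³) parallel iterations of linear work. We give a half-page proof, with the better bound O(log n · log m/ε²). The algorithm repeats x ← x/(Aᵀ(Ax)^k)^{1/k}. The proof uses only Hölder's inequality and the AM–GM inequality.

## 1. Introduction

Let $A\in\mathbb R_{\ge0}^{m\times n}$ have $N$ nonzero entries, and write $|x|$ for the sum of the coordinates of a nonnegative vector. The packing and covering programs are

$$
\max\{|x| : x\ge0,\ Ax\le \mathbf 1\},\qquad \min\{|y| : y\ge 0,\ A^\top y\ge \mathbf 1\}.
$$

Their common value is OPT. We assume that $A$ has no zero row, which could be deleted, and no zero column, which would make the packing program unbounded. As in [AO15], arithmetic operations and elementary functions of real numbers have unit cost.

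**Theorem** (Allen-Zhu and Orecchia [AO15, Theorems 3.5 and D.3]). *One deterministic algorithm finds a feasible packing solution of value at least $(1-O(\varepsilon))\mathrm{OPT}$ and a feasible covering solution of value at most $(1+O(\varepsilon))\mathrm{OPT}$. It uses $O(\log n\cdot\log(nm/\varepsilon)/\varepsilon^3)$ iterations, each of work $O(N)$ and depth $O(\log N)$.*

### Previous results

This theorem improved the $\widetilde O(\varepsilon^{-4})$ bound of Luby and Nisan [LN93]. It has since been strengthened and reproved.

- Wang, Mahoney, Mohan and Rao [WMMR15] obtained $\widetilde O(\varepsilon^{-2})$ iterations with a randomized algorithm.
- Mahoney, Rao, Wang and Zhang [MRWZ16] solved the decision version deterministically in $O(\log m\cdot\log(nm/\varepsilon)/\varepsilon^2)$ iterations. Jambulapati, Li and Tian [JLT20, §4] give a short account of this method and an $\ell_p$ version.
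- Diakonikolas and Orecchia [DO17] gave a simpler analysis of a relative of the algorithm of [AO15]. It solves both programs in $O(\log^2(nm/\varepsilon)/\varepsilon^2)$ iterations once the entries of $A$ have been truncated.
- The best dependence on ε is due to Diakonikolas and Kornowski [DK26]. They use $O(\log m\cdot\log(nm/\varepsilon)/\varepsilon)$ matrix–vector products and prove a nearly matching lower bound. Their algorithm is a mirror-prox method with a specially constructed regularizer and an inner solver.

The simplest earlier proofs that I know are those of [MRWZ16, JLT20] and [DO17].

### What is new

Section 2 is a complete proof of the theorem, with $O(\log n\cdot\log m/\varepsilon^2)$ iterations. It needs no gradient truncation, Taylor estimate, regret bound, truncation of $A$, or search for OPT. The contribution is this proof. Its dependence on ε is better than that of [AO15] and worse than that of [DK26].

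Section 3 compares the proof with earlier ones and credits its ingredients. Two supplements follow, neither of which is needed for the theorem. Section 4 recovers the "semi-stateless" property that [AO15] states without formal proof. The appendix gives a short proof of Theorems 3.5 and D.3 of [AO15] for their original algorithm, with their constants.

## 2. The algorithm and the proof

Products, quotients, powers and inequalities of vectors are coordinatewise.

**Theorem 1.** *Let $k,T$ be positive integers, let $p=k+1$, and put $u_i=\big(\sum_j A_{ji}^{\,p}\big)^{-1/k}$. Starting from $x^{(0)}=u/n$, iterate*

$$
\boxed{\;y^{(t)}=\big(Ax^{(t)}\big)^k,\qquad x^{(t+1)}=\frac{x^{(t)}}{\big(A^\top y^{(t)}\big)^{1/k}}\;}
$$

*Then the vectors*

$$
\hat x=\frac{x^{(T)}}{|x^{(T)}|^{1/p}},\qquad \hat y=\frac{n^{k/T}}{T}\sum_{t=0}^{T-1}y^{(t)}
$$

*satisfy $A\hat x\le\mathbf 1$, $\;A^\top\hat y\ge\mathbf 1$, and $\;|\hat y|\le m^{1/p}\,n^{k/T}\,|\hat x|$.*

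**Proof.** We use Hölder's inequality in the following form. For nonnegative vectors $a,b,c,z$,

$$
z^p=a\,b^k\quad\Longrightarrow\quad \langle c,z\rangle^p\le\langle c,a\rangle\,\langle c,b\rangle^k. \tag{H}
$$

Put $\Phi(x)=\sum_j(Ax)_j^p$. All iterates are positive. For a single step $x\to x'$, write $y=(Ax)^k$ and $g=A^\top y$. Then $g=(x/x')^k$ and $\langle g,x\rangle=\Phi(x)$.

*Step 1: $\hat x$ is feasible.* It suffices to show that every iterate satisfies

$$
\Phi(x)\le|x|. \tag{1}
$$

Apply (H) to $x'^{\,p}=(x'/g)\,x^k$, with $c$ the $j$-th row of $A$. This gives $(Ax')_j^p\le (A(x'/g))_j\,y_j$. Summing over $j$,

$$
\Phi(x')\le\langle x'/g,\,A^\top y\rangle=|x'|.
$$

For the starting point, (H) with $b=c=\mathbf 1$ in each row gives

$$
\Phi(u/n)\le n^k\sum_{i,j}(A_{ji}u_i/n)^p=\frac1n\sum_i u_i^{\,p-k}=|u/n|.
$$

*Step 2: $\hat y$ is feasible.* Since $(Ax)_j\ge A_{ji}x_i$, we have $g_i\ge x_i^k\sum_jA_{ji}^p=(x_i/u_i)^k$. Thus $x'\le u$ in every step. By AM–GM and telescoping,

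$$
\frac1T\sum_{t<T}A^\top y^{(t)}\ \ge\ \Big(\prod_{t<T}A^\top y^{(t)}\Big)^{1/T}=\Big(\frac{x^{(0)}}{x^{(T)}}\Big)^{k/T}\ge\ n^{-k/T}\,\mathbf 1 .
$$

*Step 3: the values are close.* Apply (H) to $x^p=(gx)\,x'^{\,k}$ with $c=\mathbf 1$. By (1),

$$
|x|^p\le\Phi(x)\,|x'|^k\le|x|\,|x'|^k,
$$

so $|x^{(t)}|$ is nondecreasing in $t$. Now apply (H) to $y^p=\mathbf 1\cdot((Ax)^p)^k$ with $c=\mathbf 1$. For every $t<T$,

$$
|y^{(t)}|^p\le m\,\Phi(x^{(t)})^k\le m\,|x^{(T)}|^k=m\,|\hat x|^p .
$$

Take $p$-th roots and average over $t$. ∎

**Corollary 2** (the theorem of [AO15], strengthened). *Let $0<\varepsilon\le1$ and $k=\lceil 3\ln(2m)/\varepsilon\rceil$. For every integer $T\ge 3k\ln(2n)/\varepsilon$, the feasible solutions above satisfy*

$$
|\hat x|\ge(1-\varepsilon)\mathrm{OPT},\qquad |\hat y|\le(1+\varepsilon)\mathrm{OPT}.
$$

*Thus $O(\log(2n)\log(2m)/\varepsilon^2)$ iterations suffice, each of work $O(N)$ and depth $O(\log N)$.*

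**Proof.** We have $m^{1/p}n^{k/T}\le e^{2\varepsilon/3}\le1+\varepsilon$, so

$$
|\hat x|\le \mathrm{OPT}\le|\hat y|\le(1+\varepsilon)|\hat x|.
$$

An iteration consists of one multiplication by $A$, one by $A^\top$, and $O(m+n)$ coordinatewise operations. Computing $u$ and scaling the outputs also take work $O(N)$ and depth $O(\log N)$. ∎

## 3. Comparison and credits

**Where the update comes from.** Consider the penalized objective $\Phi(z)/p-|z|$, which is the one used in [DO17]. At the current point $x$, inequality (H) gives the separable upper bound

$$
\frac{\Phi(z)}p-|z|\ \le\ \sum_i\Big(\frac{g_i\,z_i^p}{p\,x_i^k}-z_i\Big)\qquad\text{for all }z\ge0 .
$$

The next iterate $x'$ minimizes the right side.

**Why the proof is shorter.** The proofs in the table below estimate a potential by an expansion that holds only for small multiplicative changes of $x$. They truncate the gradient to keep the steps small, and then account for the resulting errors. The bound above holds for steps of any size. We can therefore use $g=(x/x')^k$ exactly, and this identity telescopes to give covering feasibility.

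| Proof | Analysis of one step | Convergence | Further work |
|---|---|---|---|
| [AO15] | Thresholded gradient and a local Lipschitz estimate | Mirror descent coupled with gradient descent | Smoothing estimates; a separate covering analysis and repair procedure |
| [MRWZ16], [JLT20] | Truncated gradient and a Taylor estimate | A monotone potential and a growth or regret bound | Bounding the entries of $A$; binary search for OPT |
| [DO17] | Truncated gradient and a Hessian estimate | Dual averaging with an approximate duality gap | Smoothing estimates; bounding the entries of $A$ |
| Section 2 | Hölder | AM–GM on a telescoping product | None |

**Credits.** Minimizing a separable upper bound obtained from convexity is a classical source of multiplicative updates. See De Pierro [DP93], Lee and Seung [LS01], and Févotte and Idier [FI11]. The last of these has the same exponent $1/(p-1)$ in its updates for β-divergences.

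Step 2 follows the averaging and telescoping argument of Cohen, Cousins, Lee and Yang [CCLY19] for the John ellipsoid. Related multiplicative gradient methods are analyzed by Zhao [Z22] and by Chu and Li [CL26].

I do not claim these devices as new. To my knowledge, Theorem 1 and this way of proving a width-independent bound for packing and covering are new.

## 4. Supplement: locality and self-stabilization

In the distributed model of [AO15, Appendix B], agent $i$ knows its own column, upper bounds on $m$ and $n$, and the loads $(Ax)_j$ of the rows with $A_{ji}>0$. Our iteration uses only this information. The proof remains valid with upper bounds in place of $m$ and $n$.

The final scaling of $x=x^{(T)}$ can also be made local. Agent $i$ outputs

$$
x_i\big/\max\{(Ax)_j:A_{ji}>0\}.
$$

This vector is feasible, because each variable in row $j$ is divided by at least $(Ax)_j$. By (1), it is coordinatewise at least $\hat x$.

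A synchronous algorithm is *semi-stateless* if it also recovers from resets of its variables and from changes to $A$. As in [AK08, AO15], we obtain this by keeping the variables away from zero. Let $F$ be the map $x\mapsto x'$, extended by $F(x)_i=0$ when $x_i=0$.

**Proposition 3.** *Let $0<\delta<1$. From an arbitrary $x^{(-1)}\ge0$, iterate*

$$
x^{(t+1)}=(1-\delta)F(x^{(t)})+\delta u/n .
$$

*Define $y^{(t)}$ and $\hat x$ as in Theorem 1, and let $\hat y=(1-\delta)^{-k}(n/\delta)^{k/T}\,\frac1T\sum_{t=0}^{T-1}y^{(t)}$. Then $\hat x$ and $\hat y$ are feasible, and*

$$
|\hat y|\le(1-\delta)^{-(k+T)}\,m^{1/p}\,(n/\delta)^{k/T}\,|\hat x| .
$$

**Proof.** The set of $x\ge0$ satisfying (1) is convex. By Step 1, it contains $u/n$ and every $F(x)$; if $x$ has zero coordinates, apply that step on the support of $x$. Hence (1) holds for all $t\ge0$. Also $\delta u/n\le x^{(t)}\le u$ for these $t$.

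Since $x^{(t+1)}\ge(1-\delta)F(x^{(t)})$, for $t\ge0$ we have

$$
A^\top y^{(t)}\ge(1-\delta)^k\big(x^{(t)}/x^{(t+1)}\big)^k,\qquad |x^{(t+1)}|\ge(1-\delta)|x^{(t)}| .
$$

Substituting these bounds in Steps 2 and 3 gives the claim. ∎

Take $k$ as in Corollary 2, $\delta=(\varepsilon/(2nk))^3$, and $T=\lceil k\ln(n/\delta)/\varepsilon\rceil$. Then $\delta(k+T)=O(\varepsilon)$, so the ratio is $1+O(\varepsilon)$.

Any time after the last reset or change to $A$ can be labelled $-1$. The algorithm therefore recovers within $O(\log(2m)\log(2nm/\varepsilon)/\varepsilon^2)$ iterations and stays accurate afterwards. The covering solution is obtained from the average over the last $T$ iterations.

## Appendix: the original algorithm

Theorems 3.5 and D.3 of [AO15] are phrased for a specific algorithm, `PosLPSolver`. The idea of Step 2 shortens their proofs too. Parts (a) and (b) below reprove estimates from [AO15]. Parts (c)–(e) replace its mirror descent lemma, its coupling lemma and its Appendix D.

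Let $a_i=\max_jA_{ji}$, and scale $A$ so that $\min_i a_i=1$. Then $1\le\mathrm{OPT}\le n$. For $0<\varepsilon\le1/10$, put

$$
L=\frac{nm}\varepsilon,\qquad \mu=\frac{\varepsilon}{4\ln L},\qquad \alpha=\frac{\varepsilon\mu}4\le0.003\,\varepsilon,
$$

$$
y(x)=e^{(Ax-\mathbf 1)/\mu},\qquad f(x)=\mu|y(x)|-|x|,\qquad v=\nabla f(x)=A^\top y(x)-\mathbf 1 .
$$

Let $\xi_i=0$ if $|v_i|\le\varepsilon$, and $\xi_i=\min(v_i,1)$ otherwise. The algorithm starts at $x_i^{(0)}=(1-\varepsilon/2)/(na_i)$ and repeats $x'=xe^{-\alpha\xi}$. A bar denotes an average over $t=0,\dots,T-1$.

**Theorem 4.** *If $\alpha\varepsilon T\ge\max\{4,\,2\ln(2n)\}$, then*

$$
Ax^{(T)}\le(1+\varepsilon)\mathbf 1,\qquad -|x^{(T)}|\le f(x^{(T)})\le-(1-5\varepsilon)\mathrm{OPT},
$$

$$
A^\top\bar y\ge(1-1.5\varepsilon)\mathbf 1,\qquad |\bar y|\le(1+5\varepsilon)\mathrm{OPT}.
$$

Each hypothesis on $T$ in Theorems 3.5 and D.3 of [AO15] implies this one. Their repair procedure `FixCoord` corrects only constraints with $(A^\top\bar y)_i\le1-2\varepsilon$. By Theorem 4 there are none, so it simply returns $\bar y/(1-2\varepsilon)$. Both theorems follow.

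**Proof.** *(a) The penalty.* If $Ax\le(1-\varepsilon/2)\mathbf 1$, then $\mu|y(x)|\le\mu mL^{-2}\le\varepsilon/(2n)$. Hence $f(x^{(0)})\le0$. Likewise, if $x^*$ is an optimal packing solution, then $z=(1-\varepsilon/2)x^*$ satisfies $f(z)\le-(1-\varepsilon)\mathrm{OPT}$.

If $\max_j(Ax)_j=1+s\varepsilon$ with $s\ge1$, then $\mu|y(x)|\ge\mu L^{4s}\ge s\mu L^4>2sn\ge|x|$. So $f(x)\le0$ implies $Ax\le(1+\varepsilon)\mathbf 1$, and hence $|x|\le(1+\varepsilon)\mathrm{OPT}$.

*(b) Descent.* Suppose $f(x)\le0$, and let $v'=\nabla f(x')$. The step changes each load by at most $(1+\varepsilon)(e^\alpha-1)\le1.2\alpha$. It therefore multiplies each $y_j$, and so each $1+v_i$, by a factor in $[e^{-0.3\varepsilon},e^{0.3\varepsilon}]$. When $\xi_i\ne0$, this gives

$$
|v_i'-v_i|\le\tfrac\varepsilon3(1+|v_i|)\le|v_i|/2.
$$

Also $x_i-x_i'$ has the sign of $\xi_i$ and magnitude at least $\alpha x_i|\xi_i|/2$. By convexity,

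$$
f(x)-f(x')\ge\langle v',x-x'\rangle\ge\frac\alpha4\sum_ix_iv_i\xi_i\ge0. \tag{2}
$$

By induction, $f(x^{(t)})\le0$ for all $t$, so the bounds at the end of (a) hold throughout.

*(c) Covering feasibility.* We have $x_i^{(T)}\le(1+\varepsilon)/a_i\le2nx_i^{(0)}$. Thus

$$
\alpha T\,\bar\xi_i=\ln\big(x_i^{(0)}/x_i^{(T)}\big)\ge-\ln(2n).
$$

Since $v_i\ge\xi_i-\varepsilon$, it follows that $A^\top\bar y-\mathbf 1=\bar v\ge-1.5\varepsilon\mathbf 1$.

*(d) The average gap.* The definition of $\xi$ gives $v_i\le\varepsilon+\xi_i+v_i\xi_i$. Also $x_i-x_i'\ge x_i(\alpha\xi_i-\alpha^2)$. Together with (2), these give

$$
\alpha\langle v,x\rangle\le\alpha(\varepsilon+\alpha)|x|+\big(|x|-|x'|\big)+4\big(f(x)-f(x')\big).
$$

Summed over $t$, the last two terms telescope to at most $|x^{(0)}|+3|x^{(T)}|\le4.3\,\mathrm{OPT}$. Since $\alpha T\ge4/\varepsilon$,

$$
G:=\frac1T\sum_{t<T}\langle v^{(t)},x^{(t)}\rangle\le\big(1.1(\varepsilon+\alpha)+1.075\,\varepsilon\big)\mathrm{OPT}\le2.2\,\varepsilon\,\mathrm{OPT}.
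$$

*(e) The values.* By (2) and convexity, $f(x^{(T)})\le f(x^{(t)})\le f(z)+\langle v^{(t)},x^{(t)}-z\rangle$ for each $t<T$. Averaging gives

$$
f(x^{(T)})\le f(z)+G-\langle\bar v,z\rangle\le-(1-4.7\varepsilon)\mathrm{OPT}.
$$

Finally, a row with load below $1-\varepsilon$ has $y_j\le L^{-4}$. Hence at every iterate

$$
(1-\varepsilon)|y|\le\langle y,Ax\rangle+mL^{-4}\le\langle v,x\rangle+|x|+\varepsilon^4.
$$

Averaging gives $(1-\varepsilon)|\bar y|\le(1+3.3\varepsilon)\mathrm{OPT}$, and so $|\bar y|\le(1+5\varepsilon)\mathrm{OPT}$. ∎
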